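\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\BB}{\mathcal B}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\Src}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfz}{\mathbf z}
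\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Transversality for holomorphic jets]
{A short proof of transversality for holomorphic jets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Zehmisch proved that, for a generic almost complex structure, the
  somewhere injective holomorphic curves with totally real boundary
  whose jets at interior and boundary points satisfy a given relation
  form a manifold of the expected dimension. We give a short proof.
  The boundary is dealt with by solving the linearized Cauchy-Riemann
  equation to finite order along it. No structure theory of
  holomorphic curves is needed, and it suffices to perturb the almost
  complex structure near one injective point of each component.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Tangencies, singularities and double points of holomorphic curves are
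conditions on finitely many derivatives at finitely many points.
Generically, such a condition should lower the dimension of the moduli
space by its codimension. Zehmisch \cite{zehm15} showed that it does,
even if some of the points lie on the boundary of the curve. In this
note we derive his theorem directly from textbook facts about
Cauchy-Riemann operators.

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, let $J_0$
be a compatible almost complex structure, and let $L$ be a totally
real submanifold of dimension $n$. We fix an open set $O\subset M$,
the {\bf perturbation domain}, which may be all of $M$. Among the
compatible almost complex structures that equal $J_0$ outside $O$, let
$\JJ$ be any $C^\infty$-open set whose elements keep $L$ totally real.
Let $\Sigma$ be a compact Riemann surface, not necessarily connected,
with complex structure $\rmi$ and possibly empty boundary $\Gamma$.
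A map $u\co(\Sigma,\Gamma)\to(M,L)$ is {\bf $J$-holomorphic} if
\[
Tu+J(u)\,Tu\circ\rmi=0 .
\]

The {\bf source space} $\Src$ consists of the tuples
$\bfz=(z_1,\ldots,z_m)$ of distinct points of $\Sigma$, of which the
first $m_0$ are interior and the remaining $m_1$ lie on $\Gamma$.
We fix non-negative integers $\bft=(t_1,\ldots,t_m)$ and put
\[
\|\bfm\|=2m_0+m_1,\qquad
\|\bft\|=2\sum_{i\le m_0}t_i+\sum_{i>m_0}t_i .
\]
Let $\Pi_J\to\Src$ be the bundle of {\bf holomorphic jets}. A point
over $\bfz$ consists, for each $i$, of the $t_i$-jet at $z_i$ of a
germ of a $J$-holomorphic map $(\Sigma,\Gamma)\to(M,L)$. Thus a
$J$-holomorphic map $u$ has a jet $j^{\bft}_{\bfz}u\in\Pi_J$.
A {\bf holomorphic jet relation} $\RR$ is a family of submanifolds
$R_J\subset\Pi_J$ that are given by the same local equations for all
$J$, see Definition \ref{relation}.

We call $z\in\Sigma$ an {\bf injective point} of $u$ if $T_zu$ is
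injective and $u^{-1}(u(z))=\{z\}$. We say that $u$ is
{\bf somewhere injective in $O$} if every component of $\Sigma$
contains an injective point $z$ with $u(z)\in O$. For $A\in H_2(M,L)$
let $\MM(A,J)$ be the space of pairs $(u,\bfz)$ such that $u$ is
$J$-holomorphic, somewhere injective in $O$ and of class $A$, and
$j^{\bft}_{\bfz}u\in R_J$.

\begin{mainthm}
  Let $\RR$ be a holomorphic jet relation of codimension $c$. There is
  a countable intersection $\JJ_{\mathrm{gen}}$ of open dense subsets
  of $\JJ$ such that, for all $J\in\JJ_{\mathrm{gen}}$ and all $A$,
  the space $\MM(A,J)$ is a smooth manifold of dimension
  \[
  d=\mu(A)+n\chi(\Sigma)+\|\bfm\|-c .
  \]
  Here $\mu$ is the Maslov index and $\chi$ the Euler characteristic.
  If $\RR$ does not restrict the sources and $R$ is its fibre over a
  point of $\Src$, then
  \[
  d=\mu(A)+n\big(\chi(\Sigma)-\|\bft\|\big)+(1-n)\|\bfm\|+\dim R .
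  \]
\end{mainthm}

This contains the main theorem of \cite{zehm15}, whose precise form is
given in Theorems 3.7 and 4.4 there. Those concern the open subset of
$\MM(A,J)$ on which $u(\Sigma)\subset O$. Curves that leave $O$ are
treated in \cite[Theorem A.1]{zehm15} only if $\Gamma=\emptyset$ or
$\|\bft\|=0$. We need neither restriction, and $R$ need not be closed.

For closed curves, jet transversality is the subject of work by
Cieliebak-Mohnke \cite[Section 6]{ciemoh07}, Oh-Zhu \cite{ohzh09},
Oh \cite{oh11} and Zhu \cite{zhu09}; see also
\cite[Appendix A]{wen23} and, for a recent use, \cite{nodal26}.
We borrow their scheme. A functional that annihilates the image of the
linearized problem vanishes off the marked points by unique
continuation, and what is left at these points is excluded by a
computation with Taylor polynomials. If $\Gamma\neq\emptyset$, the
functional may in addition be supported along the whole boundary.

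For boundary jets of arbitrary order we know of no proof other than
the one in \cite{zehm15}, which takes a different route. A local
solution of the linearized equation is cut off, and the error is
absorbed by varying $J$ along an annulus or half-annulus of injective
points around the marked point. The existence of these sets is the
subject of the separate article \cite{zehm13}, and it requires
injective points to be dense in $\Sigma$ and in $\Gamma$. A somewhere
injective curve need not have this property, so a second genericity
theorem \cite[Corollary 4.1]{zehm15} is used to reduce to that case.

Our observation is that the entire boundary can be treated like a
marked point. Along the union $K$ of $\Gamma$ and the marked points,
the linearized equation can be solved to any finite order, with any
right-hand side and any Cauchy data (Lemma \ref{formal}). The boundary
condition and the holomorphic jets both depend on the Cauchy data
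alone. Hence an annihilator that vanishes on $\Sigma\setminus K$ is
zero (Proposition \ref{onto}). This replaces the annulus theorems and
the second genericity theorem. The ingredients are classical: the
recursion is the formal part of the Cauchy-Kovalevskaya theorem, and
the duality between approximation and unique continuation goes back to
Lax \cite{lax56} and Malgrange \cite{mal56}.

Section \ref{secjets} sets up the jet spaces, and Section
\ref{seclinear} contains the argument just described. In Section
\ref{secgeneric} we conclude with Sard's theorem in finite dimensions,
so that no Banach manifold of almost complex structures is required.
No result of \cite{zehm13,zehm15} is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Jets and relations\label{secjets}}

\subsection{Standard facts}

We write $H^k$ for the Sobolev class $W^{k,2}$. On a surface we have
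$H^{k+1}\subset C^{k-1}$. For $k\ge2$ the space $H^k$ is an algebra,
and composition with a smooth map is a smooth operation on it.
We use the following facts, in which $D$ is a real linear
Cauchy-Riemann operator with smooth coefficients on a complex vector
bundle $E\to\Sigma$ of rank $n$.

\begin{itemize}
\item[(A)] Let $E_\R\subset E|_\Gamma$ be a totally real subbundle of
  rank $n$. For each $k\ge0$ the operator $D$ is Fredholm from the
  $H^{k+1}$-sections with boundary values in $E_\R$ to the antilinear
  $1$-forms of class $H^k$. Its index is $\mu(E,E_\R)+n\chi(\Sigma)$,
  and its kernel consists of smooth sections. See
  \cite[Theorem C.1.10]{mcsa04}.
\item[(B)] A local solution of class $W^{1,p}$, $p>2$, of the
  non-linear Cauchy-Riemann equation with totally real boundary
  condition is smooth up to the boundary. See
  \cite[Theorem B.4.1]{mcsa04}.
\item[(C)] On a connected open subset of $\Sigma\setminus\Gamma$, a
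  distribution $\lambda$ that solves the formally adjoint equation
  $D^*\lambda=0$ is smooth. If it vanishes on a non-empty open set,
  it vanishes identically. These are interior elliptic regularity
  \cite[Section 5.11]{tay11} and a consequence of Carleman's
  similarity principle \cite[Section 2.3]{mcsa04}.
\item[(D)] The set of pairs $(u,z)$ such that $z$ is an injective
  point of $u$ is open in $C^1(\Sigma,M)\times\Sigma$.
\end{itemize}

To see (D), let $(u_\nu,z_\nu)$ converge to such a pair $(u,z)$, and
suppose that $u_\nu(z'_\nu)=u_\nu(z_\nu)$ with $z'_\nu\ne z_\nu$. Then
$z'_\nu\to z$ by compactness, and the difference quotients produce a
non-zero vector in $\ker T_zu$, which is impossible.

\subsection{Almost complex structures\label{acs}}

Let $\PP$ be the space of smooth endomorphism fields of $TM$ that
vanish outside $O$, anti-commute with $J_0$, and are symmetric for
$\omega(\,.\,,J_0\,.\,)$. With the topology of $C^\infty$-convergence
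on compact sets, it is a separable Fr\'echet space. The map
$S\mapsto J_0\rme^S$ identifies $\PP$ with the space of compatible
structures that equal $J_0$ outside $O$. So $\JJ$ is an open subset of
$\PP$, and in particular a Baire space. For Lagrangian $L$ one can
take $\JJ=\PP$. In \cite[Section 3.1]{zehm15} the set $O$ is
relatively compact, and $\JJ$ is singled out by a taming condition
along $L$.

For $J=J_0\rme^S$ and $v\in\PP$ we write $J^v=J_0\rme^{S+v}$.
Differentiation at $v=0$ identifies $\PP$, pointwise over $M$, with
the space $T_J\JJ$ of fields $Y$ that vanish outside $O$, anti-commute
with $J$, and are symmetric for $\omega(\,.\,,J\,.\,)$. At a point of
$O$ such a $Y$ can send a given non-zero vector to any vector. Indeed,
take a unitary basis that starts with a real multiple of the given
vector. Then $Y$ has the form $w\mapsto B\bar w$, where $B$ is an
arbitrary complex symmetric matrix, and the first column of $B$ can be
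prescribed; cf.\ \cite[Lemma 3.2.2]{mcsa04}.

\subsection{Coordinates\label{coordinates}}

For each $i$ choose a conformal chart $x+\rmi y$ of $\Sigma$ and a
chart of $M$. For $i>m_0$ we require them to identify
$(\Sigma,\Gamma)$ locally with $(\Hp,\R)$, where $\Hp$ is the closed
upper half-plane, and $(M,L)$ locally with $(\R^{2n},\R^n)$. For a map
$u\co(\Sigma,\Gamma)\to(M,L)$, holomorphic or not, such that $z_i$ and
$u(z_i)$ lie in these charts, put
\[
\bfa(u,\bfz)=
\big(\partial_x^\ell u(z_i)\big)_{1\le i\le m,\;0\le\ell\le t_i}
\in\R^N,
\qquad N=n\big(\|\bfm\|+\|\bft\|\big).
\]
The entries lie in $\R^{2n}$ for $i\le m_0$ and in $\R^n$ for $i>m_0$.
Those with $\ell=0$ are the {\bf targets}.

\begin{prop}
  \label{charts}
  The map $j^{\bft}_{\bfz}u\mapsto\big(\bfz,\bfa(u,\bfz)\big)$ is a
  bijection from the part of $\Pi_J$ with sources and targets in the
  chosen charts onto the corresponding open part of
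  $\Src\times\R^N$. These maps form a smooth atlas of $\Pi_J$.
\end{prop}

This is the content of \cite[Propositions 2.1 and 2.3]{zehm15}. We use
the same rescaling, but ask only for a surjective linearization
instead of an invertible one. The boundary case then needs no extra
work.

\begin{proof}
  By differentiating $u_y=J(u)u_x$ one expresses all derivatives of a
  holomorphic germ up to order $t$ as smooth functions of
  $u,\partial_xu,\ldots,\partial_x^tu$. This gives injectivity and
  smoothness of the transition maps. It remains to realize given
  values $a_0,\ldots,a_t$ by a germ at $0$. After an affine change of
  coordinates, which preserves $\R^n$ in the boundary case, we have
  $a_0=0$ and $J(0)=\rmi$.

  Let $k=t+2$. In the interior case let $\Omega$ be the unit disc and
  $X=H^{k+1}(\Omega,\C^n)$. In the boundary case let $\Omega$ be the
  upper half-disc, and require the elements of $X$ to be real on
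  $(-1,1)$. The operator
  $\partial_x+\rmi\partial_y\co X\to H^k(\Omega,\C^n)$ is onto.
  To see this, extend the right-hand side with compact support and
  solve on the sphere $\C\cup\{\infty\}$, resp.\ on the disc
  $\Hp\cup\{\infty\}$ with real boundary values. There $\bar\partial$
  is onto by (A), since its index is $2n$, resp.\ $n$, and its kernel
  consists of the constants.

  By adding a polynomial in $z$ with coefficients in $\C^n$, resp.\
  $\R^n$, we can also prescribe the $x$-derivatives of the solution at
  $0$ up to order $t$. Thus
  \[
  w\longmapsto
  \big(w_x+J(w)w_y;\;w(0),\partial_xw(0),\ldots,\partial_x^tw(0)\big)
  \]
  has surjective derivative at $0\in X$, and its image contains a
  neighbourhood of zero. For small $\varepsilon>0$ let $w$ be a
  preimage of $(0;\,0,\varepsilon a_1,\ldots,\varepsilon^ta_t)$. Then
  $w(z/\varepsilon)$ is the required germ. It is smooth by (B).
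\end{proof}

\subsection{Relations}

The range of the coordinates $(\bfz,\bfa)$ does not depend on $J$.
We write $\bfb$ for the list of the partial derivatives of $J$ at the
targets, up to some fixed order.

\begin{defi}
  \label{relation}
  A family $\RR$ of subsets $R_J\subset\Pi_J$, $J\in\JJ$, is a
  {\bf holomorphic jet relation of codimension $c$} if the following
  holds. For each $J_*\in\JJ$, each point of $R_{J_*}$ has a
  coordinate neighbourhood $W\subset\Src\times\R^N$ such that, for all
  $J$ near $J_*$,
  \[
  R_J\cap W=\phi_J^{-1}(0),\qquad
  \phi_J(\bfz,\bfa)=\phi(\bfz,\bfa,\bfb),
  \]
  where $\phi$ is a fixed smooth map and $\phi_J\co W\to\R^c$ is a
  submersion.
\end{defi}

\begin{rem}
  \label{compare}
  The triples $(\bfz,\bfa,\bfb)$ are the local coordinates of the
  universal jet space of \cite{zehm15}. The relations of
  \cite[Definition 3.3]{zehm15} are submanifolds of that space which
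  put no condition on $\bfb$. So they satisfy our definition with
  $\phi$ independent of $\bfb$. If in addition the sources are
  unrestricted, the fibre $R$ is locally a submanifold of $\R^N$, and
  $c=N-\dim R$. This turns the first dimension formula of the Theorem
  into the second.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The linear problem\label{seclinear}}

\subsection{Notation}

Fix $J\in\JJ$, a $J$-holomorphic map $u$, a source $\bfz$, and an
integer $k\ge\max t_i+2$. Choose charts as in Section
\ref{coordinates}, with those of $\Sigma$ centred at the $z_i$. Let
$\XX$ be the space of $H^{k+1}$-sections of $u^*TM$ that are tangent
to $L$ along $\Gamma$, and let $\ZZ$ be the space of antilinear
$u^*TM$-valued $1$-forms of class $H^k$. The linearization of
$Tu+J(u)\,Tu\circ\rmi$ with respect to $(u,J)$ is
\[
(\xi,Y)\longmapsto D\xi+Y(u)\,Tu\circ\rmi,
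\]
where $D\co\XX\to\ZZ$ is a real linear Cauchy-Riemann operator, see
\cite[Chapter 3]{mcsa04}. In our normalization this means that, for
real functions $f$,
\begin{equation}
  \label{leibniz}
  D(f\xi)=fD\xi+\sigma(\rmd f)\xi,\qquad
  \sigma(\rmd f)\xi=\rmd f\otimes\xi+(\rmd f\circ\rmi)\otimes J\xi .
\end{equation}
The bundle map $\sigma(\rmd f)$ is an isomorphism wherever
$\rmd f\neq0$. The linearization of $\bfa(u,\bfz)$ with respect to $u$
is
\[
\ev\co\XX\longrightarrow\R^N,\qquad
\ev(\xi)=\big(\partial_x^\ell\xi(z_i)\big)_{i,\ell},
\]
where $\xi$ is written in the charts. Put
\[
K=\Gamma\cup\{z_1,\ldots,z_{m_0}\}.
\]
By a {\bf test form} we mean a smooth element of $\ZZ$ with compact
support in $\Sigma\setminus K$.

\subsection{Formal solutions along $K$}

\begin{lem}
  \label{formal}
  For every smooth $\eta\in\ZZ$ and every $\bfa\in\R^N$ there is a
  smooth $\xi\in\XX$ such that $\ev(\xi)=\bfa$ and $D\xi-\eta$ is a
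  limit in $\ZZ$ of test forms.
\end{lem}

\begin{proof}
  Choose a smooth function $\rho\co\Sigma\to\R$ that satisfies
  $\rho=0$ and $\rmd\rho\ne0$ on $K$ and equals the coordinate $y$
  near each $z_i$. Along $\Gamma$ it is obtained by patching the
  $y$-coordinates of boundary charts. We construct smooth sections
  $\xi_j\in\XX$ and smooth forms $\beta_j$ with
  \[
  \ev(\xi_j)=\bfa,\qquad
  D\xi_j-\eta=\rho^j\beta_j\quad\text{near }K .
  \]
  For $j=0$ the second condition is empty, and we take cut-off
  polynomials in $x$. At boundary points their coefficients lie in
  $\R^n$, so that $\xi_0\in\XX$. Given $\xi_j$, choose a smooth
  section $\zeta$ of $u^*TM$ with
  $(j+1)\,\sigma(\rmd\rho)\zeta=-\beta_j$ near $K$, and put
  \[
  \xi_{j+1}=\xi_j+\rho^{j+1}\zeta .
  \]
  By \eqref{leibniz} we have $D\xi_{j+1}-\eta=\rho^{j+1}D\zeta$ near
  $K$. The added term vanishes on $\Gamma$, and on the $x$-axis near
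  each $z_i$. Hence it affects neither the boundary condition nor
  $\ev$.

  Let $\xi=\xi_{k+1}$ and $\theta=D\xi-\eta$. On the
  $\delta$-neighbourhood of $K$, the derivatives of $\theta$ of order
  $j\le k$ are bounded by $C\delta^{k+1-j}$. Let $\psi_\delta$ be a
  cut-off function supported in this neighbourhood and equal to $1$
  near $K$, whose derivatives of order $j\le k$ are bounded by
  $C\delta^{-j}$. Then $\|\psi_\delta\theta\|_{C^k}\le C'\delta$. So
  the test forms $(1-\psi_\delta)\theta$ converge to $\theta$ in
  $\ZZ$.
\end{proof}

\subsection{Surjectivity}

Let $\YY$ be the space of those $Y\in T_J\JJ$ that have compact
support in $O\setminus u(K)$.

\begin{prop}
  \label{onto}
  If $u$ is somewhere injective in $O$, then the operator
  \[
  \XX\oplus\YY\longrightarrow\ZZ\oplus\R^N,\qquad
  (\xi,Y)\longmapsto\big(D\xi+Y(u)\,Tu\circ\rmi,\;\ev(\xi)\big)
  \]
  is onto.
\end{prop}

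\begin{proof}
  By (A) the restriction to $\XX$ is Fredholm. So the image contains a
  closed subspace of finite codimension and is itself closed. We must
  therefore show that continuous functionals $\lambda$ on $\ZZ$ and
  $\alpha$ on $\R^N$ are zero if
  \begin{align}
    \lambda(D\xi)+\alpha\big(\ev(\xi)\big)&=0
    \quad\text{for all }\xi\in\XX,\label{annxi}\\
    \lambda\big(Y(u)\,Tu\circ\rmi\big)&=0
    \quad\text{for all }Y\in\YY.\label{anny}
  \end{align}

  Restricted to test forms, $\lambda$ is a distribution on
  $\Sigma\setminus K$, and $D^*\lambda=0$ by \eqref{annxi}. By (C) it
  is the $L^2$-product with a smooth form $\lambda_0$ on
  $\Sigma\setminus K$. The usual argument of
  \cite[Proposition 3.2.1]{mcsa04} shows that $\lambda_0=0$, as
  follows. Let $z\notin K$ be an injective point with $u(z)\in O$, and
  suppose that $\lambda_0(z)\ne0$. By Section \ref{acs} there is a
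  $Y\in T_J\JJ$ such that
  $\langle\lambda_0,Y(u)\,Tu\circ\rmi\rangle>0$ on an open
  neighbourhood $U\subset\Sigma\setminus K$ of $z$. The compact set
  $u(\Sigma\setminus U)$ misses $u(z)$. Multiply $Y$ by a non-negative
  function that is positive at $u(z)$ and has compact support in
  $O\setminus u(\Sigma\setminus U)$. The result lies in $\YY$ and
  violates \eqref{anny}. Hence $\lambda_0$ vanishes at all such points
  $z$. By (D) and the hypothesis they form an open set that meets
  every component of $\Sigma$. Removing $K$ disconnects no component,
  so (C) gives $\lambda_0=0$.

  Thus $\lambda$ vanishes on test forms and on their limits. Given a
  smooth $\eta\in\ZZ$ and $\bfa\in\R^N$, take $\xi$ from Lemma
  \ref{formal}. Then
  \[
  \lambda(\eta)+\alpha(\bfa)=\lambda(D\xi)+\alpha\big(\ev(\xi)\big)=0 .
  \]
  Smooth forms are dense in $\ZZ$, so $\lambda=0$ and $\alpha=0$.
\end{proof}

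%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generic almost complex structures\label{secgeneric}}

The rest is Smale's local argument \cite{sma65}, applied to
finite-dimensional families of parameters. We claim no novelty for it,
and give the details because $\PP$ is not a Banach space.

\subsection{Local equations\label{localeq}}

Fix $A$, let $d$ be as in the Theorem, and put
\[
q=\max(d,0)+1,\qquad k=\max t_i+q+1 .
\]
Let $\UU$ be the set of triples $(u,\bfz,J)$ with $J\in\JJ$ and
$(u,\bfz)\in\MM(A,J)$. With the $H^{k+1}$-topology on maps, it is a
second countable space.

Consider $(u_*,\bfz_*,J_*)\in\UU$, and use the notation of Section
\ref{seclinear} at this point. Choose a metric on $M$ for which $L$ is
totally geodesic near $u_*(\Gamma)$. The maps
$(\Sigma,\Gamma)\to(M,L)$ near $u_*$ are then $u_\xi=\exp_{u_*}\xi$
with $\xi\in\XX$ small. Define $F(\xi,J)\in\ZZ$ by parallel
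transporting $Tu_\xi+J(u_\xi)\,Tu_\xi\circ\rmi$ back to $u_*$ and
taking the $J_*$-antilinear part. For $(\xi,J)$ near $(0,J_*)$ this
operation is a fibrewise isomorphism on $J$-antilinear forms. So
$F(\xi,J)=0$ if and only if $u_\xi$ is $J$-holomorphic.

Using the charts centred at $\bfz_*$, we regard $p=(\xi,\bfz)$ as a
point near $0$ in a Hilbert space. With $\phi_J$ from Definition
\ref{relation}, set
\[
G(p,J)=\Big(F(\xi,J),\;\phi_J\big(\bfz,\bfa(u_\xi,\bfz)\big)\Big)
\in\ZZ\oplus\R^c .
\]
By (B) and (D), the zeros of $G$ near $(0,J_*)$ are exactly the points
of $\UU$ near $(u_*,\bfz_*,J_*)$. The map $\bfa(u_\xi,\bfz)$ is of
class $C^q$ in $p$, because $H^{k+1}\subset C^{\max t_i+q}$. Hence, for
every finite-dimensional $V\subset\PP$, the map
$(p,v)\mapsto G(p,J^v)$, $v\in V$, is of class $C^q$. Its value and
its derivative depend continuously on $(p,v,J)$.

By (A), the partial derivative $\partial_pG(0,J_*)$ is Fredholm of
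index $d$. Now let $J$ vary as well, in the directions $Y\in\YY$.
These vanish near the targets and so do not change $\phi_J$. The
derivative of $G$ at $(0,J_*)$ is therefore the map
\[
(\xi,\dot\bfz,Y)\longmapsto
\Big(D\xi+Y(u_*)\,Tu_*\circ\rmi,\;
\big(\dot\bfz,\;\ev(\xi)+\partial_{\bfz}\bfa\cdot\dot\bfz\big)\Big)
\]
followed by $\mathrm{id}\oplus\rmd\phi_{J_*}$. The first map is onto
by Proposition \ref{onto}, and the second by Definition
\ref{relation}. Since $\partial_pG(0,J_*)$ has finite-dimensional
cokernel, finitely many directions $Y$ suffice. Surjectivity is an
open condition, and so is being Fredholm of index $d$. We obtain a
finite-dimensional $V\subset\PP$ and an open neighbourhood $\NN'$ of
$(0,J_*)$ with the following property.

\begin{itemize}
\item[($*$)] For all $(p,J)\in\NN'$ the operator $\partial_pG(p,J)$ is
  Fredholm of index $d$, and the derivative of $G(p,J^v)$ with respect
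  to $(p,v)$, $v\in V$, is onto at $v=0$.
\end{itemize}

\subsection{Degenerate parameters}

We call a zero $(p,J)$ of $G$ {\bf degenerate} if $\partial_pG(p,J)$
is not onto.

\begin{lem}
  \label{nowheredense}
  There is a neighbourhood $\NN\subset\NN'$ of $(0,J_*)$ such that
  \[
  \BB=\{J\in\JJ\mid\NN\text{ contains a degenerate zero }(p,J)\}
  \]
  is closed and has empty interior.
\end{lem}

\begin{proof}
  Let $P$ and $Q$ be the orthogonal projections onto the image and the
  kernel of $\partial_pG(0,J_*)$. The map
  $p\mapsto\big(PG(p,J_*),Qp\big)$ has invertible derivative at $0$.
  Apply the inverse function theorem with $J$ as a continuous
  parameter. It gives a continuous map $g$, defined near $(0,J_*)$,
  such that all zeros of $G$ near $(0,J_*)$ satisfy $p=g(Qp,J)$. Let
  $\NN\subset\NN'$ be the product of a closed ball about $0$ and a
  closed neighbourhood of $J_*$. We take both so small that $g(Qp,J)$
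  is defined on all of $\NN$ and equals $p$ at the zeros.

  Let $(p_\nu,J_\nu)\in\NN$ be degenerate zeros with $J_\nu\to J$.
  Since $Q$ has finite rank, $Qp_\nu$ converges along a subsequence,
  and then so does $p_\nu=g(Qp_\nu,J_\nu)$. The limit $(p,J)$ is a
  degenerate zero in $\NN$. Hence $\BB$ is closed.

  Let $J\in\BB$. By ($*$) the set
  \[
  \big\{(p,v)\;\big|\;v\in V,\;(p,J^v)\in\NN',\;G(p,J^v)=0\big\}
  \]
  is a second countable $C^q$-manifold of dimension $d+\dim V$. Its
  projection to $V$ is a submersion at $(p,v)$ if and only if
  $\partial_pG(p,J^v)$ is onto. Since $q>\max(d,0)$, Sard's theorem
  provides regular values $v$ arbitrarily close to $0$. For these we
  have $J^v\notin\BB$, so $J$ is not an interior point of $\BB$.
\end{proof}

\subsection{Proof of the Theorem}

For each of the countably many classes $A$, cover $\UU$ by countably
many of the neighbourhoods $\NN$. Let $\JJ_{\mathrm{gen}}$ be the
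intersection of the complements of all the resulting sets $\BB$. By
Lemma \ref{nowheredense} these complements are open and dense.

Let $J\in\JJ_{\mathrm{gen}}$ and $(u,\bfz)\in\MM(A,J)$. Then
$(u,\bfz,J)$ is a non-degenerate zero of one of the maps $G$. So
$\MM(A,J)$ is a $C^q$-manifold of dimension $d$ near this point. It
remains to see that it is smooth.

Since $F$ does not depend on $\bfz$, the operator $\partial_\xi F$ is
onto at this zero. Thus $u$ belongs to the set $\MM_0$ of
$J$-holomorphic maps of class $A$ whose operator $D$ is onto. By (A)
and (B) this set is the same for all $k$, and for each $k\ge2$ it is a
smooth submanifold of the space of $H^{k+1}$-maps. These smooth
structures agree, because the inclusions between the Sobolev spaces
are smooth and induce the identity on $\ker D$. As $k$ is arbitrary,
the map
\[
\MM_0\times\Src\longrightarrow\Pi_J,\qquad
(u,\bfz)\longmapsto j^{\bft}_{\bfz}u
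\]
is smooth. Surjectivity of $\partial_pG$ shows that it is transverse
to $R_J$ at every point of $\MM(A,J)$, and by (D) these points form an
open subset of the preimage of $R_J$. Therefore $\MM(A,J)$ is a smooth
submanifold of $\MM_0\times\Src$ of dimension $d$. The second formula
for $d$ was derived in Remark \ref{compare}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
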